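\documentclass[fleqn,11pt,a4paper]{amsart}

\usepackage{amsmath, amssymb, enumerate}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prp}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{pgr}[thm]{}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\K}{\mathbb{K}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Oc}{\mathcal{O}}
\newcommand{\Zc}{\mathcal{Z}}

\DeclareMathOperator{\cpr}{cpr}
\DeclareMathOperator{\hr}{hr}
\DeclareMathOperator{\dr}{dr}
\DeclareMathOperator{\locdim}{locdim}
\DeclareMathOperator{\topdim}{topdim}
\DeclareMathOperator{\Prim}{Prim}
\DeclareMathOperator{\tr}{tr}
\newcommand{\dimnuc}{\dim_{\mathrm{nuc}}}

\begin{document}

\title[The completely positive rank]{The completely positive rank of stable and of purely infinite $C^*$-algebras}
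\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 46L05, 46L85; Secondary 05C50, 46L35.}


\begin{abstract}
    The completely positive rank, the homogeneous rank and the decomposition rank extend covering dimension to nuclear $C^*$-algebras.
    In 2002, Kirchberg and Winter raised the question whether these ranks can take different values.

    We show that they can.
    The first two ranks are at most one for every stable nuclear $C^*$-algebra, and at most three for every $\Zc$-stable nuclear $C^*$-algebra.
    They are equal to two for all unital Kirchberg algebras, in particular for the Cuntz algebras, whose decomposition rank is infinite.
    It follows that the completely positive rank is not Morita-invariant, and that its finiteness implies neither quasidiagonality nor finite nuclear dimension.
\end{abstract}

\maketitle

\section{Introduction}

\noindent
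    A compact metric space has dimension at most $n$ if it admits arbitrarily fine open covers in which no $n+2$ sets meet pairwise.
    One may instead ask for covers that split into $n+1$ families of disjoint sets.
    The first condition bounds the clique number of the intersection graph, and the second bounds its chromatic number.
    By barycentric subdivision, they define the same dimension.

    Both conditions make sense for completely positive approximations of a $C^*$-algebra.
    The first leads to Winter's original covering dimension for nuclear $C^*$-algebras, the completely positive rank, \cite{Win2003}, and to its variant, the homogeneous rank, \cite{Win2009}.
    The second leads to the decomposition rank of Kirchberg and Winter, \cite{KirWin2004}.
    One always has
    \[
        \cpr(A)\leq\hr(A)\leq\dr(A),
    \]
    and it is left open in \cite[Remarks 3.2(i)]{KirWin2004} whether these numbers can differ.

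    The earlier results are on the side of equality.
    The three ranks agree for separable commutative algebras, for AF-algebras and for certain continuous trace algebras, and the first two agree for simple algebras, see \cite{Win2003}, \cite{Win2009}, \cite{KirWin2004}.
    Later work has concentrated on the decomposition rank and on the nuclear dimension, \cite{WinZac2010}.
    A recent preprint, \cite{OAI2026}, shows that $\dimnuc(A\otimes\Zc)\leq 1$ for every separable, nuclear $A$, extending \cite{CETWW2021}.
    This does not bound the completely positive rank, because the approximations used for the nuclear dimension need not be contractive.
    To our knowledge, no $C^*$-algebra of infinite decomposition rank was known to have finite completely positive rank.

    We answer the question of Kirchberg and Winter by proving that every nuclear $C^*$-algebra $A$ satisfies
    \[
        \hr(A\otimes\K)\leq 1,\qquad
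        \hr(A\otimes\Oc_\infty)\leq 2,\qquad
        \hr(A\otimes\Zc)\leq 3,
    \]
    see Theorem~\ref{thm:main}.
    The first two estimates are optimal.

    In Thiel's axiomatic treatment of noncommutative dimension, \cite{Thi2012},
    dimension is estimated on approximating subalgebras, and stabilization serves as a test for Morita-invariance.
    The decomposition rank and the nuclear dimension pass this test, while the stable and real rank collapse after stabilization, \cite{Rie1983}, \cite{BegEva1991}.
    Despite its definition, the completely positive rank behaves here like the latter two.

    In Section~\ref{sec:partitions} we use a lemma resembling Thiel's approximation axiom, together with a theorem of Hirshberg, Kirchberg and White, \cite{HKW2012}, to remove $A$ from the problem.
    What remains is to find, in $\K$, $\Oc_\infty$ and $\Zc$, arbitrarily many approximate partitions of one projection whose union has only small cliques.

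    In Section~\ref{sec:constructions} we construct such partitions.
    For $\K$ we use triangle-free expander graphs, for $\Oc_\infty$ we add a fixed point argument, and for $\Zc$ we use Mermin's proof of the Kochen--Specker theorem, \cite{Mer1990}.
    The combinatorial precedents are discussed in Remark~\ref{rmk:precedents}.

    In Section~\ref{sec:comparison} we prove a lower bound, which gives $\cpr(\Oc_n)=2$, and we compare the completely positive rank with other dimension theories.
    For stable type I algebras, the topological dimension gives a lower bound for how far the rank can increase on passing to hereditary subalgebras.

\section{Preliminaries}
\label{sec:prelim}

\noindent
    Tensor products are minimal, and c.p.c.\ stands for completely positive and contractive.
    We write $\K$ for the compact operators on $\ell^2(\mathbb{N})$, with matrix units $e_{ij}$, and $\Oc_n$ and $\Zc$ for the Cuntz algebras and the Jiang--Su algebra.
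    Unital $C^*$-algebras are assumed to be nonzero.
    For a vector $x$ in a Hilbert space, $xx^*$ is the associated positive operator of rank at most one.
    The $n$-by-$n$ matrix with all entries equal to $1$ is $J_n$; it has norm $n$.

\begin{pgr}
\label{pgr:order}
    Let $F$ be a finite-dimensional $C^*$-algebra and let $\varphi\colon F\to A$ be completely positive.
    The map $\varphi$ has \emph{strict order at most $n$} if among any $n+2$ pairwise orthogonal minimal projections of $F$ there are two with orthogonal images, see \cite[2.1]{KirWin2004}.
    Strict order zero means that $\varphi$ preserves orthogonality of positive elements, and such maps are simply said to have \emph{order zero}.

    A c.p.c.\ order zero map $\varphi\colon M_k\to A$ is induced by a ${}^*$-homomorphism on $C_0((0,1])\otimes M_k$, see \cite[2.1]{KirWin2004}.
    In particular, $\|\varphi(x)\|=\|\varphi(1)\|\,\|x\|$ for $x\in M_k$.
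\end{pgr}

\begin{pgr}
\label{pgr:ranks}
    An \emph{approximation} of a finite set $X\subset A$ within $\varepsilon$ consists of a finite-dimensional $C^*$-algebra $F$ and c.p.c.\ maps $\psi\colon A\to F$ and $\varphi\colon F\to A$ with $\|\varphi\psi(x)-x\|\leq\varepsilon$ for $x\in X$.
    Following \cite[3.1, 3.2]{KirWin2004}, each of the three ranks is at most $n$ if all finite sets have approximations within every $\varepsilon>0$ that satisfy the corresponding condition:
    \begin{enumerate}[(1)]
        \item
        For the \emph{completely positive rank} $\cpr(A)$: the map $\varphi$ has strict order at most $n$.
        \item
        For the \emph{homogeneous rank} $\hr(A)$: the map $\varphi$ has strict order at most $n$, and it has order zero on each simple summand of $F$.
        \item
        For the \emph{decomposition rank} $\dr(A)$: we have $F=F_0\oplus\ldots\oplus F_n$, and $\varphi$ has order zero on each $F_i$.
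    \end{enumerate}

    We use the following facts about separable $C^*$-algebras from \cite{Win2003} and \cite{KirWin2004}.
    Each rank is zero exactly for the AF-algebras, and each equals $\dim(Y)$ for $C(Y)$.
    The completely positive rank does not increase on passing to quotients.
    We have $\dr(A\otimes\K)=\dr(A)$, and finite decomposition rank implies quasidiagonality, hence stable finiteness.
\end{pgr}

\begin{pgr}
\label{pgr:HKW}
    Hirshberg, Kirchberg and White proved the following, \cite[Theorem 1.4]{HKW2012}.
    If $A$ is nuclear, then every finite subset of $A$ has, for every $\varepsilon>0$, an approximation $(F,\psi,\varphi)$ within $\varepsilon$ such that $\varphi$ is a finite convex combination of c.p.c.\ order zero maps $F\to A$.
    The number of these maps is not controlled.
\end{pgr}

\begin{pgr}
\label{pgr:approximation}
    As in \cite{Thi2012}, sub-$C^*$-algebras $B_i\subset A$ \emph{approximate} $A$ if each finite subset of $A$ lies within any prescribed distance of one of the $B_i$.
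    Axiom (D5) of \cite{Thi2012} requires that a common bound for the dimensions of the $B_i$ is also a bound for the dimension of $A$.
    It is shown in \cite[Section 3]{Thi2012} that a dimension theory $d$ is Morita-invariant exactly when $d(A)=d(A\otimes\K)$ for all separable $A$, and that $d$ then does not increase on hereditary subalgebras.
\end{pgr}

\begin{pgr}
\label{pgr:absorbing}
    Let $(D,e)$ be one of the pairs $(\K,e_{11})$, $(\Oc_\infty,1)$, $(\Zc,1)$.
    Then $D$ is approximated by the subalgebras $\alpha(D\otimes e)$, where $\alpha$ runs through the isomorphisms $D\otimes D\to D$.
    For $\K$, use unitaries $\ell^2\otimes\ell^2\to\ell^2$ that send $\delta_i\otimes\delta_1$ to $\delta_i$ for $i\leq k$.
    For the other two algebras, use $D\cong D^{\otimes k}\cong D^{\otimes\infty}$, see \cite{TomWin2007}.

    For coprime $p$ and $q$, the dimension drop algebra
    \[
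        Z_{p,q}:=\{f\in C([0,1],M_p\otimes M_q) \mid f(0)\in M_p\otimes 1,\ f(1)\in 1\otimes M_q\}
    \]
    embeds unitally into $\Zc$, see \cite{JiaSu1999} and \cite[Proposition 2.2]{Ror2004}.
\end{pgr}

\begin{pgr}
\label{pgr:topdim}
    A type I $C^*$-algebra $A$ has a composition series $(I_\alpha)$ whose successive quotients have continuous trace.
    Its \emph{topological dimension} can be computed from any such series as
    \[
        \topdim(A)=\sup_\alpha\ \locdim(\Prim(I_{\alpha+1}/I_\alpha)),
    \]
    see \cite{BroPed2009} and \cite[Section 4]{Thi2012}.
    Here $\locdim(Y)\leq n$ means that each point of $Y$ has a closed neighborhood of covering dimension at most $n$.
    A separable type I algebra has topological dimension zero if and only if it is an AF-algebra, \cite[Section 5]{BroPed2009}.
\end{pgr}

\section{Multiple partitions of a projection}
\label{sec:partitions}

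\noindent
    In this section we show that the homogeneous rank of $A\otimes D$ can be bounded in terms of $D$ alone.
    The order zero maps in \ref{pgr:HKW} may all overlap.
    We cut each of them with its own partition in $D$, and the following definition says how these partitions should be placed relative to each other.

\begin{dfn}
\label{dfn:partition}
    Let $(h_v)_{v\in V}$ be a finite family of positive elements in a $C^*$-algebra $D$.
    A \emph{clique} is a subset $C\subset V$ such that $h_vh_w\neq 0$ for all distinct $v,w\in C$.
    The family has \emph{order at most $n$} if no clique has more than $n+1$ elements.

    Let $e\in D$ be a nonzero projection.
    An \emph{$(r,\varepsilon)$-partition} of $e$ is such a family together with a decomposition $V=V_1\sqcup\ldots\sqcup V_r$ satisfying
    \[
        \Big\|\sum_{v\in V_a}h_v-e\Big\|\leq\varepsilon \qquad (a=1,\ldots,r).
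    \]
    We say that $e$ has \emph{multiple partitions of order $n$} in $D$ if it has an $(r,\varepsilon)$-partition of order at most $n$ for every $r\geq 1$ and every $\varepsilon>0$.
\end{dfn}

\begin{rmk}
\label{rmk:precedents}
    The order refers to the whole family, and the $h_v$ need not lie in $eDe$.
    The notion has no commutative instances.
    Indeed, if $\varepsilon<1$, then a character with value $1$ at $e$ is nonzero on some member of each $V_a$, which gives a clique with $r$ elements.

    For rank-one operators, families of bounded order are the nearly orthogonal sets of vectors of extremal combinatorics.
    Rosenfeld, \cite{Ros1991}, showed that such a set of order one in $\mathbb{R}^d$ has at most $2d$ elements.
    Alon and Szegedy, \cite{AloSze1999}, used tensor products to show that no linear bound holds once the order is large.
    Their result suggested to us that the two ways of counting overlaps could lead to different ranks.
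    The construction of nearly orthogonal vectors from triangle-free graphs with small eigenvalues is due to Alon, \cite{Alo1994}, and Proposition~\ref{prp:compacts} adapts it.
    Exact partitions by projections are closely related to the quantum cliques of Man\v{c}inska and Roberson, \cite{ManRob2016}.
\end{rmk}

\noindent
    For a sub-$C^*$-algebra $B\subset A$, we write $\hr(B,A)\leq n$ if every finite subset of $B$, viewed as a subset of $A$, has approximations within every $\varepsilon>0$ that satisfy condition (2) of \ref{pgr:ranks}.
    Thus, $\varphi$ may take values outside $B$.
    Axiom (D5) holds in this relative form.

\begin{lma}
\label{lma:relativeD5}
    If $A$ is approximated by sub-$C^*$-algebras $B_i$ with $\hr(B_i,A)\leq n$, then $\hr(A)\leq n$.
\end{lma}
\begin{proof}
    Given a finite set $X\subset A$ and $\varepsilon>0$, choose $i$ and a finite set $X'\subset B_i$ such that each element of $X$ is within $\varepsilon$ of $X'$.
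    Since $\varphi\psi$ is contractive, an approximation of $X'$ within $\varepsilon$ is an approximation of $X$ within $3\varepsilon$.
\end{proof}

\begin{prp}
\label{prp:transfer}
    Let $A$ be a nuclear $C^*$-algebra, and let $e$ be a projection that has multiple partitions of order $n$ in $D$.
    Then $\hr(A\otimes e,A\otimes D)\leq n$.
\end{prp}
\begin{proof}
    Let $X\subset A$ be a finite set of contractions, and let $\varepsilon>0$.
    By \ref{pgr:HKW}, there is an approximation $(F,\psi,\varphi)$ of $X$ within $\varepsilon$ such that $\varphi=\sum_{a=1}^r\lambda_a\varphi_a$ is a convex combination of c.p.c.\ order zero maps.
    Choose an $(r,\varepsilon)$-partition $(h_v)_{v\in V}$ of $e$ of order at most $n$, and set $H_a:=\sum_{v\in V_a}h_v$.
    Let $\omega$ be a state on $D$ with $\omega(e)=1$.

    Let $F^V$ be the direct sum of copies of $F$ indexed by $V$.
    Define completely positive maps $\Psi\colon A\otimes D\to F^V$ and $\Phi\colon F^V\to A\otimes D$ by
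    \begin{align*}
        \Psi(z)&:=\big((\psi\otimes\omega)(z)\big)_{v\in V},\\
        \Phi\big((y_v)_{v\in V}\big)&:=\frac{1}{1+\varepsilon}\sum_{a=1}^r\sum_{v\in V_a}\lambda_a\,\varphi_a(y_v)\otimes h_v.
    \end{align*}
    The map $\Psi$ is contractive, and so is $\Phi$, because
    \[
        \|\Phi(1)\|\leq\frac{1}{1+\varepsilon}\sum_a\lambda_a\|H_a\|\leq 1.
    \]

    On each copy of $F$, the map $\Phi$ has order zero.
    Consider $n+2$ pairwise orthogonal minimal projections in $F^V$.
    If two lie in the same copy of $F$, their images are orthogonal.
    Otherwise they lie in $n+2$ different copies.
    Two of the corresponding indices $v,w$ satisfy $h_vh_w=0$, and again two of the images are orthogonal.
    Hence $\Phi$ has strict order at most $n$.

    For $x\in X$ we have
    \[
        (1+\varepsilon)\Phi\Psi(x\otimes e)=\sum_a\lambda_a\,\varphi_a\psi(x)\otimes H_a.
    \]
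    This is within $\varepsilon$ of $\varphi\psi(x)\otimes e$, and thus within $2\varepsilon$ of $x\otimes e$.
    Therefore $(F^V,\Psi,\Phi)$ approximates $X\otimes e$ within $3\varepsilon$.
\end{proof}

\begin{cor}
\label{cor:transfer}
    Let $(D,e)$ be one of the pairs in \ref{pgr:absorbing}, and assume that $e$ has multiple partitions of order $n$ in $D$.
    Then $\hr(A\otimes D)\leq n$ for every nuclear $C^*$-algebra $A$.
\end{cor}
\begin{proof}
    Apply Proposition~\ref{prp:transfer} to the nuclear algebra $A\otimes D$, and transport the conclusion along $\mathrm{id}_A\otimes\alpha$ for an isomorphism $\alpha\colon D\otimes D\to D$.
    This gives $\hr(A\otimes\alpha(D\otimes e),A\otimes D)\leq n$.
    These subalgebras approximate $A\otimes D$, so Lemma~\ref{lma:relativeD5} applies.
\end{proof}

\section{Partitions of small order}
\label{sec:constructions}

\noindent
    We now construct multiple partitions of order one in $\K$, of order two in $\Oc_\infty$, and of order three in $\Zc$.
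    All three constructions use that a rank-one projection can be close in norm to a matrix supported on the edges of a triangle-free graph.
    Such graphs are well known, compare \cite{Alo1994}.
    We recall a standard example from coding theory.

\begin{lma}
\label{lma:graph}
    For every $\delta>0$ there are a finite set $G$, with $m$ elements, and a real symmetric matrix $M=(M_{gg'})_{g,g'\in G}$ such that:
    \begin{enumerate}[(1)]
        \item
        $M_{gg}=0$ and $M_{gg'}M_{g'g''}M_{g''g}=0$ for all $g,g',g''\in G$.
        \item
        The matrix $N:=M-\frac1m J_m$ has norm at most $\delta$.
    \end{enumerate}
\end{lma}
\begin{proof}
    Let $\mathbb{F}$ be a field with $q=2^k$ elements.
    Set $G:=\mathbb{F}^2$ and $S:=\{(x,x^3)\mid x\in\mathbb{F},\,x\neq 0\}$.
    Let $M_{gg'}:=1/(q-1)$ if $g+g'\in S$, and $M_{gg'}:=0$ otherwise.
    If $x,y,z\in\mathbb{F}$ are nonzero and $x+y+z=0$, then $x^3+y^3+z^3=xyz\neq0$.
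    So no three elements of $S$ have sum zero.
    Since $0\notin S$, this proves (1).

    Let $\chi(x):=(-1)^{\mathrm{Tr}(x)}$, where $\mathrm{Tr}$ is the trace of $\mathbb{F}$ over its prime field.
    The characters of $G$ form an orthogonal basis of eigenvectors of $M$, with eigenvalues $(T(a,b)-1)/(q-1)$, where
    \[
        T(a,b):=\sum_{x\in\mathbb{F}}\chi(ax+bx^3)\qquad(a,b\in\mathbb{F}).
    \]
    The constant character has eigenvalue $1$, and $T(a,0)=0$ for $a\neq 0$.
    Using $\chi(x)=\chi(x^2)$, we get
    \[
        T(a,b)^2=\sum_y\chi(ay+by^3)\sum_x\chi\big(x^2(by+b^2y^4)\big).
    \]
    The inner sum vanishes unless $by+b^2y^4=0$.
    For $b\neq0$ this equation has at most four solutions, so $T(a,b)^2\leq 4q$.
    Hence $\|N\|\leq(2\sqrt q+1)/(q-1)$, which gives (2) for large $k$.
\end{proof}

\begin{prp}
\label{prp:compacts}
    For all $r\geq1$ and $\varepsilon>0$ there is a finite-dimensional Hilbert space $\C\xi\oplus L$, with $\|\xi\|=1$, on which $\xi\xi^*$ has an $(r,\varepsilon)$-partition of order at most one.
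    In particular, $e_{11}$ has multiple partitions of order one in $\K$.
\end{prp}
\begin{proof}
    Choose $t>0$ with $2\sqrt{2t}+2t\leq\varepsilon$, and apply Lemma~\ref{lma:graph} with $\delta=t/r$.
    Set $V:=\{1,\ldots,r\}\times G$ and $V_a:=\{a\}\times G$.
    On $L:=\C^r\otimes\C^G$, consider
    \[
        R:=t\cdot 1+J_r\otimes N.
    \]
    Since $\|J_r\otimes N\|\leq t$, we have $0\leq R\leq 2t$.
    Let $(\delta_v)_{v\in V}$ be the standard basis of $L$, and set
    \[
        x_v:=m^{-1/2}\xi+R^{1/2}\delta_v,\qquad h_v:=x_vx_v^*.
    \]
    For distinct indices $v=(a,g)$ and $v'=(a',g')$ we have
    \[
        \langle x_v,x_{v'}\rangle=\tfrac1m+N_{gg'}=M_{gg'}.
    \]
    By Lemma~\ref{lma:graph}(1), there is no clique with three elements.

    Fix $a$.
    Let $X,Y\colon\C^G\to\C\xi\oplus L$ be the operators whose $g$-th columns are $m^{-1/2}\xi$ and $R^{1/2}\delta_{(a,g)}$, respectively.
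    Then $XX^*=\xi\xi^*$ and $\|Y\|^2\leq 2t$.
    Hence $\sum_{v\in V_a}h_v=(X+Y)(X+Y)^*$ is within $2\sqrt{2t}+2t$ of $\xi\xi^*$.
\end{proof}

\noindent
    To partition a unit, we also have to cover the auxiliary space $L$.
    In a properly infinite algebra we can arrange three copies of the construction in a cycle, so that each covers the auxiliary space of the previous one.
    Few overlaps arise if this space is covered using the dual basis of the auxiliary vectors.
    Each copy then depends on the one before, which leads to a fixed point equation.

\begin{prp}
\label{prp:infinite}
    Let $D$ be a unital $C^*$-algebra containing two isometries with orthogonal ranges.
    Then $1$ has multiple partitions of order two in $D$.
\end{prp}
\begin{proof}
    Let $r\geq 1$ and $\varepsilon>0$.
    Choose $0<t\leq 1/2$ with $4t+4\sqrt t\leq\varepsilon$, and apply Lemma~\ref{lma:graph} with $\delta=t^2/(4r)$.
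    We proceed in four steps.

    Step 1: The index set.
    Choose isometries $s_{j,g}\in D$, for $j\in\mathbb{Z}/3$ and $g\in G$, with pairwise orthogonal ranges.
    Let $G^+:=G\sqcup\{\infty\}$, and set
    \[
        s_{0,\infty}:=1-\sum_{j\in\mathbb{Z}/3}\sum_{g\in G}s_{j,g}s_{j,g}^*,
        \qquad s_{1,\infty}:=s_{2,\infty}:=0.
    \]
    The $s_{j,i}$, with $i\in G^+$, are partial isometries with pairwise orthogonal ranges.
    The three projections $p_j:=\sum_{i\in G^+}s_{j,i}s_{j,i}^*$ have sum $1$.

    Let $V$ be the set of quadruples
    \[
        v=(j,g,a,i)\in\mathbb{Z}/3\times G\times\{1,\ldots,r\}\times G^+,
    \]
    and let $V_a$ consist of those with third entry $a$.
    We call $j$ the \emph{level} of $v$, and we write $v'=(j',g',a',i')$ for a second index.
    Choose a further family of isometries $u_{a,i}\in D$ with pairwise orthogonal ranges, and set
    \[
        w_v:=s_{j+1,g}\,u_{a,i}.
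    \]
    The $w_v$ are isometries with pairwise orthogonal ranges, and $p_{j+1}w_v=w_v$.

    Step 2: The fixed point.
    Define a linear map $\Lambda\colon D\to D$ by
    \[
        \Lambda(z):=\frac1t\sum_{\substack{v,v'\in V\\ j=j'}}N_{gg'}\;w_v\,s_{j,i}^*\,z\,s_{j,i'}\,w_{v'}^*.
    \]
    It preserves adjoints.
    The terms of level $j$ lie in $p_{j+1}Dp_{j+1}$, so $\Lambda(z)$ commutes with $p_0,p_1,p_2$.
    The sum of the terms of level $j$ is the image of the matrix
    \[
        t^{-1}N\otimes J_r\otimes\big(s_{j,i}^*\,z\,s_{j,i'}\big)_{i,i'\in G^+}
    \]
    under the ${}^*$-homomorphism $(d_{vv'})\mapsto\sum w_vd_{vv'}w_{v'}^*$.
    The last tensor factor has norm at most $\|z\|$.
    Thus $\|\Lambda\|\leq r\delta/t=t/4$.

    For self-adjoint $k,k'\in D$ of norm at most $t$, we have $\|(1+k)^{-1}\|\leq 2$ and $\|(1+k)^{-1}-(1+k')^{-1}\|\leq 4\|k-k'\|$.
    So $k\mapsto\Lambda((1+k)^{-1})$ maps the set of these elements to itself, with Lipschitz constant at most $t$.
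    Let $k$ be its fixed point, and set $b:=1+k$.
    Then $1-t\leq b\leq 1+t$, the element $b$ commutes with $p_0,p_1,p_2$, and
    \begin{equation}
    \label{eq:fixed}
        t\,w_v^*\,b\,w_{v'}=N_{gg'}\,s_{j,i}^*\,b^{-1}s_{j,i'}
        \qquad\text{if $v\neq v'$ and $j=j'$.}
    \end{equation}
    Set
    \[
        x_v:=m^{-1/2}\,b^{-1/2}s_{j,i}+t^{1/2}\,b^{1/2}w_v,\qquad h_v:=x_vx_v^*.
    \]

    Step 3: The family $(h_v)$ has order at most two.
    For all $v,v'$,
    \begin{equation}
    \label{eq:gram}
        x_v^*x_{v'}
        =\frac1m\,s_{j,i}^*\,b^{-1}s_{j',i'}
        +\sqrt{\frac tm}\,\big(s_{j,i}^*w_{v'}+w_v^*s_{j',i'}\big)
        +t\,w_v^*\,b\,w_{v'}.
    \end{equation}
    If $j'=j$, the middle term vanishes since $p_jp_{j+1}=0$.
    If also $v\neq v'$, then \eqref{eq:fixed} gives $x_v^*x_{v'}=M_{gg'}\,s_{j,i}^*b^{-1}s_{j,i'}$.

    If $j'=j+1$, the first and last terms of \eqref{eq:gram} vanish because $b$ commutes with the $p_j$.
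    Moreover, $s_{j,i}^*w_{v'}=0$ since $p_jp_{j+2}=0$.
    What remains is a multiple of $u_{a,i}^*s_{j+1,g}^*s_{j+1,i'}$.
    So for distinct $v,v'$ with $h_vh_{v'}\neq 0$ we have:
    \begin{enumerate}[(a)]
        \item
        If $j'=j$, then $M_{gg'}\neq 0$, and in particular $g\neq g'$.
        \item
        If $j'=j+1$, then $i'=g$.
    \end{enumerate}

    By (a) and Lemma~\ref{lma:graph}(1), a clique has at most two elements of each level.
    If it has two of level $j$, then their second entries differ, so by (b) it has none of level $j+1$.

    Suppose that a clique has four elements.
    Then it has exactly two of some level $j$, and none of level $j+1$.
    Hence it has two of level $j+2$, and therefore none of level $j+3=j$.
    This is a contradiction.

    Step 4: The family $(h_v)$ is an $(r,\varepsilon)$-partition of $1$.
    Fix $a$, and consider the rows
    \[
        X:=(m^{-1/2}b^{-1/2}s_{j,i})_{v\in V_a},\qquad Y:=(t^{1/2}b^{1/2}w_v)_{v\in V_a}.
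    \]
    Each pair $(j,i)$ occurs for $m$ indices in $V_a$, so $XX^*=b^{-1}$.
    Further, $YY^*\leq tb\leq 2t$.
    Since $\sum_{v\in V_a}h_v=(X+Y)(X+Y)^*$, we obtain
    \[
        \Big\|\sum_{v\in V_a}h_v-1\Big\|
        \leq\|b^{-1}-1\|+2\|X\|\|Y\|+\|Y\|^2
        \leq 2t+4\sqrt t+2t\leq\varepsilon.\qedhere
    \]
\end{proof}

\noindent
    A matrix algebra has no room for this cyclic arrangement, and we replace it by Mermin's pentagram, \cite{Mer1990}.
    To reach the Jiang--Su algebra, we need partitions in matrix algebras of coprime sizes.
    These are provided by the next two lemmas.

\begin{lma}
\label{lma:mermin}
    Let $S$ be a finite set.
    There are $p=2^l$, with $l\geq 1$, and for each $s\in S$ pairwise orthogonal projections $(P_{s,k})_k$ in $M_p$ with sum $1$, such that the family $(P_{s,k})_{s,k}$ has order at most three.
\end{lma}
\begin{proof}
    Assume first that $S$ has five elements.
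    Let $X,Y\in M_2$ be anticommuting self-adjoint unitaries, and let $I$ be the unit of $M_2$.
    Omitting tensor signs, consider the following elements of $M_2\otimes M_2\otimes M_2$:
    \[
        \begin{array}{cccc}
            XII & IXI & IIX & XXX\\
            XII & IYI & IIY & XYY\\
            YII & IXI & IIY & YXY\\
            YII & IYI & IIX & YYX\\
            XXX & XYY & YXY & YYX
        \end{array}
    \]
    Each row consists of commuting self-adjoint unitaries.
    Their product is $1$ in each of the first four rows, and $-1$ in the last row.
    Each of the ten unitaries occurs in exactly two rows.

    Let $(P_{s,k})_k$ be the nonzero joint eigenprojections of row $s$.
    A clique with five elements would contain one projection for each row.
    Since these are pairwise non-orthogonal, each unitary would have the same eigenvalue in both of its rows.
    The product of all twenty eigenvalues would then be $1$.
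    Computed by rows, it is $-1$.
    So there is no such clique.

    In general, we may assume $|S|\geq 5$.
    For each five-element subset $T\subset S$, take a copy of $M_8$ with the five decompositions of the unit found above, indexed by $T$.
    Let $M_p$ be the tensor product of these copies.
    For $s\in S$, let $(P_{s,k})_k$ be the product of the $s$-th decompositions in all factors with $s\in T$ and the trivial decompositions in the other factors.
    A clique with five elements would involve five different elements of $S$, which form a set $T$.
    It would therefore give a clique with five elements in the factor belonging to $T$, which is impossible.
\end{proof}

\begin{lma}
\label{lma:odd}
    For all $r\geq 1$ and $\varepsilon>0$ there is an odd number $q$ such that the unit of $M_q$ has an $(r,\varepsilon)$-partition of order at most three.
\end{lma}
\begin{proof}
    By Proposition~\ref{prp:compacts}, there is an $(r,\varepsilon/2)$-partition $(h_v)_{v\in V}$ of $\xi\xi^*$, of order at most one, on a finite-dimensional space $H_0=\C\xi\oplus L$.
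    Add to each $V_a$ one new index, carrying the element $1-\xi\xi^*$.
    This gives an $(r,\varepsilon/2)$-partition $(h_v)_{v\in V^+}$ of the unit.
    Apply Lemma~\ref{lma:mermin} with $S=V^+$, and set
    \[
        b_{v,k}:=h_v\otimes P_{v,k}\qquad\text{on } H_1:=H_0\otimes\C^p.
    \]
    Then $(b_{v,k})$ is an $(r,\varepsilon/2)$-partition of the unit.
    It has order at most three, because of its second tensor factors.

    Fix a unit vector $\eta\in\xi\otimes\C^p$.
    If $b_{v,k}\eta\neq0$, then $v\in V$.
    Distinct members with the same $v$ are orthogonal.
    Hence the subfamily of those $b_{v,k}$ with $b_{v,k}\eta\neq 0$ has order at most one.

    The space $H:=\C\xi\oplus(L\otimes H_1)$ has odd dimension $q$, since $p$ is even.
    Define an isometry $W\colon H_0\to H$ by $W\xi:=\xi$ and $Wy:=y\otimes\eta$ for $y\in L$.
    On $H$, consider the family consisting of
    \[
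        Wh_vW^*\quad(v\in V)
        \qquad\text{and}\qquad
        0\oplus(1_L\otimes b_{v,k})\quad(v\in V^+,\text{ all }k).
    \]
    The two kinds of members form $(r,\varepsilon/2)$-partitions of complementary projections, so together they form an $(r,\varepsilon)$-partition of the unit.

    A clique with no member of the first kind has at most four elements.
    Consider a clique that has a member of the first kind.
    It has at most two of these.
    If $b_{v,k}\eta=0$, then $(0\oplus(1_L\otimes b_{v,k}))W=0$.
    So its members of the second kind satisfy $b_{v,k}\eta\neq0$, and there are at most two of them as well.
\end{proof}

\begin{prp}
\label{prp:JiangSu}
    The unit has multiple partitions of order three in $\Zc$.
\end{prp}
\begin{proof}
    Let $r\geq 1$ and $\varepsilon>0$, and choose an integer $l\geq 2/\varepsilon$.
    Set $C:=\{1,\ldots,rl\}$.
    By Lemma~\ref{lma:odd}, there are an odd number $q$ and an $(rl,\varepsilon/2)$-partition $(h_v)_{v\in V}$ of the unit of $M_q$, of order at most three, with $V=\bigsqcup_{c\in C}V_c$.
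    Apply Lemma~\ref{lma:mermin} with $S=C\sqcup V$ to obtain projections $P_{s,k}\in M_p$.
    Then $p$ and $q$ are coprime, and by \ref{pgr:absorbing} it suffices to work in $Z_{p,q}$.

    Choose continuous functions $d_c\colon[0,1]\to[0,1]$, for $c\in C$, with pairwise disjoint supports, such that $d_c$ takes the value $1$ at points $\tau_c\in(0,\frac12)$ and $\tau_c'\in(\frac12,1)$.
    Write
    \[
        1-d_c=f_c^-+f_c^0+f_c^+,
    \]
    where the summands are the restrictions of $1-d_c$ to $[0,\tau_c]$, $[\tau_c,\tau_c']$ and $[\tau_c',1]$, extended by zero.
    These three functions are continuous and pairwise orthogonal.
    To $c$ we associate the following three kinds of positive elements of $Z_{p,q}$, where $v\in V_c$ and $k$ takes all possible values:
    \[
        f_c^-\cdot(P_{c,k}\otimes 1),\qquad
        f_c^0\cdot(P_{v,k}\otimes h_v),\qquad
        f_c^+\cdot(1\otimes h_v).
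    \]
    For each $c$, their sum is within $\varepsilon/2$ of $1-d_c$.

    Consider a clique in the family of all these elements.
    It cannot contain members of both the first and the third kind, since $f_c^-f_{c'}^+=0$ for all $c,c'$.
    If it has none of the third kind, then its members carry distinct indices $(s,k)$, and these form a clique for $(P_{s,k})$.
    If it has none of the first kind, then its members carry indices $v\in V$.
    These are distinct, because $P_{v,k}P_{v,k'}=0$ for $k\neq k'$ and $f_c^0f_c^+=0$, and they form a clique for $(h_v)$.
    In both cases the clique has at most four elements.

    Finally, divide $C$ into $r$ sets of $l$ elements each, and multiply all members of the family by $1/l$.
    The order is unchanged.
    Since $\sum_c d_c\leq 1$, the members belonging to each of the $r$ sets have a sum within $\varepsilon/2+1/l\leq\varepsilon$ of $1$.
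\end{proof}

\noindent
    Combining Corollary~\ref{cor:transfer} with Propositions~\ref{prp:compacts}, \ref{prp:infinite} and \ref{prp:JiangSu}, we arrive at our main result.

\begin{thm}
\label{thm:main}
    Let $A$ be a nuclear $C^*$-algebra.
    Then:
    \begin{align*}
        \cpr(A\otimes\K)&\leq\hr(A\otimes\K)\leq 1,\\
        \cpr(A\otimes\Oc_\infty)&\leq\hr(A\otimes\Oc_\infty)\leq 2,\\
        \cpr(A\otimes\Zc)&\leq\hr(A\otimes\Zc)\leq 3.
    \end{align*}
\end{thm}

\begin{pgr}
    Finite completely positive rank implies nuclearity, and nuclearity passes from $A\otimes\K$ to $A$.
    The first estimate is therefore a characterization: a $C^*$-algebra $A$ is nuclear if and only if $\cpr(A\otimes\K)\leq 1$.
\end{pgr}

\section{Comparison with other dimension theories}
\label{sec:comparison}

\noindent
    In this section we show that a unital $C^*$-algebra of completely positive rank at most one has a tracial state.
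    Together with Theorem~\ref{thm:main}, this gives exact values, see Theorem~\ref{thm:values}.
    We then compare these values with the decomposition rank, the nuclear dimension and the topological dimension.

    The first lemma is an operator analog of Rosenfeld's bound, see Remark~\ref{rmk:precedents}.

\begin{lma}
\label{lma:large}
    Let $(h_v)_{v\in V}$ be a family of order at most one in a unital $C^*$-algebra, with $\sum_vh_v\geq 2/3$.
    Then $\|h_v\|\geq 1/3$ for some $v$.
\end{lma}
\begin{proof}
    Suppose that $\mu:=\max_v\|h_v\|<1/3$.
    Choose $v$ with $h_v\neq 0$, and set $k:=\sum_{w\neq v}h_w$.
    Then $k\geq 1/3$.
    If $v,w,w'$ are distinct, then two of $h_v,h_w,h_{w'}$ are orthogonal, and so $h_vh_wh_{w'}h_v=0$.
    It follows that
    \[
        \tfrac13\,h_vkh_v\leq h_vk^2h_v=\sum_{w\neq v}h_vh_w^2h_v\leq\mu\,h_vkh_v.
    \]
    Hence $h_vkh_v=0$, which is impossible since $k$ is positive and invertible.
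\end{proof}

\noindent
    The next observation goes back to Winter, see \cite{Win2003} and \cite{Win2009}.
    We include a proof.

\begin{lma}
\label{lma:dichotomy}
    If $k\geq 3$, then every completely positive map $\varphi\colon M_k\to A$ of strict order at most one has order zero.
\end{lma}
\begin{proof}
    Otherwise there are two orthogonal rank-one projections whose images are not orthogonal.
    For $i\neq j$, the function
    \[
        u\mapsto\varphi(ue_{ii}u^*)\varphi(ue_{jj}u^*)
    \]
    on the unitary group $U(k)$ is then not identically zero.
    It is real analytic and $U(k)$ is connected, so its zero set is closed and nowhere dense.
    Thus, for some $u$ all these products are nonzero.
    Taking $i,j\in\{1,2,3\}$ contradicts the assumption.
\end{proof}

\noindent
    The following argument adapts the proof in \cite{KirWin2004} that finite decomposition rank implies quasidiagonality.

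\begin{prp}
\label{prp:trace}
    Let $A$ be a unital $C^*$-algebra with $\cpr(A)\leq 1$.
    Then $A$ has a tracial state.
\end{prp}
\begin{proof}
    Choose a net of approximations $(F_\lambda,\psi_\lambda,\varphi_\lambda)$ with $\varphi_\lambda\psi_\lambda(x)\to x$ for all $x\in A$, such that each $\varphi_\lambda$ has strict order at most one.
    For $x\in A$, set
    \[
        \Delta_\lambda(x):=\psi_\lambda(x^*x)-\psi_\lambda(x)^*\psi_\lambda(x).
    \]
    By the Schwarz inequality, $\Delta_\lambda(x)\geq 0$ and
    \begin{equation}
    \label{eq:defect1}
        0\leq\varphi_\lambda(\Delta_\lambda(x))
        \leq\varphi_\lambda\psi_\lambda(x^*x)-\varphi_\lambda\psi_\lambda(x)^*\varphi_\lambda\psi_\lambda(x)\to 0.
    \end{equation}
    Since both maps are contractive, we also have
    \begin{equation}
    \label{eq:defect2}
        0\leq\varphi_\lambda(1-\psi_\lambda(1))\leq 1-\varphi_\lambda\psi_\lambda(1)\to 0.
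    \end{equation}

    We may assume that $\varphi_\lambda(1)\geq 2/3$ for all $\lambda$.
    Write the unit of $F_\lambda$ as a sum of minimal projections.
    By Lemma~\ref{lma:large}, one of them, say $e_\lambda$, satisfies $\|\varphi_\lambda(e_\lambda)\|\geq 1/3$.
    Let $E_\lambda$ be the simple summand containing $e_\lambda$, and let $\sigma_\lambda\colon A\to E_\lambda$ be the corresponding component of $\psi_\lambda$.
    By Lemma~\ref{lma:dichotomy}, after passing to a subnet we are in one of two cases.

    Case 1: Each $\varphi_\lambda$ has order zero on $E_\lambda$.
    Then $\|y\|\leq 3\|\varphi_\lambda(y)\|$ for $y\in E_\lambda$, by \ref{pgr:order}.
    From \eqref{eq:defect1} and \eqref{eq:defect2} we get
    \[
        \|\sigma_\lambda(x^*x)-\sigma_\lambda(x)^*\sigma_\lambda(x)\|\to0,
        \qquad\|1-\sigma_\lambda(1)\|\to0.
    \]
    Let $\tau$ be a weak${}^*$ cluster point of $\tr\circ\sigma_\lambda$, where $\tr$ denotes the normalized trace.
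    Then $\tau(1)=1$ and $\tau(x^*x)=\tau(xx^*)$ for all $x$, so $\tau$ is a tracial state.

    Case 2: Each $E_\lambda$ is $M_2$.
    Choose a state $\rho_\lambda$ on $A$ with $\rho_\lambda\varphi_\lambda(e_\lambda)\geq 1/3$.
    The density matrix of $\rho_\lambda\varphi_\lambda$ on $M_2$ has an eigenvalue that is at least $1/3$.
    A corresponding unit eigenvector $\zeta_\lambda$ satisfies $\langle y\zeta_\lambda,\zeta_\lambda\rangle\leq3\|\varphi_\lambda(y)\|$ for all positive $y\in M_2$.

    Along a subnet, $\zeta_\lambda$ converges to a unit vector $\zeta$, and $\sigma_\lambda$ converges pointwise to a c.p.c.\ map $\sigma\colon A\to M_2$.
    By \eqref{eq:defect1} and \eqref{eq:defect2}, the functional $\omega(x):=\langle\sigma(x)\zeta,\zeta\rangle$ is a state with $\omega(x^*x)=\|\sigma(x)\zeta\|^2$.
    Its GNS representation therefore has dimension one or two, and composing it with the normalized trace gives a tracial state on $A$.
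\end{proof}

\begin{thm}
\label{thm:values}
    Let $A$ be a nuclear $C^*$-algebra.
    \begin{enumerate}[(1)]
        \item
        If $A$ is separable, stable and not an AF-algebra, then $\cpr(A)=\hr(A)=1$.
        \item
        If $A$ is unital and $A\cong A\otimes\Oc_\infty$, then $\cpr(A)=\hr(A)=2$.
    \end{enumerate}
    In particular, both ranks of a Kirchberg algebra are two if it is unital, and one otherwise.
\end{thm}
\begin{proof}
    The upper bounds are given by Theorem~\ref{thm:main}.
    The lower bound in (1) follows from \ref{pgr:ranks}.
    In (2), the algebra contains a unital copy of $\Oc_\infty$ and so has no tracial state, whence Proposition~\ref{prp:trace} applies.
    Kirchberg algebras absorb $\Oc_\infty$, by \cite{KirPhi2000}, and they are unital or stable, by \cite{Zha1992}.
\end{proof}

\noindent
    With the facts recalled in \ref{pgr:ranks}, this answers the question of Kirchberg and Winter.

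\begin{cor}
\label{cor:answer}
    The completely positive rank and the homogeneous rank differ from the decomposition rank.
    More precisely:
    \begin{enumerate}[(1)]
        \item
        For $2\leq n\leq\infty$, we have $\cpr(\Oc_n)=\hr(\Oc_n)=2$ and $\dr(\Oc_n)=\infty$.
        \item
        For $1\leq d\leq\infty$, the algebra $A=C([0,1]^d)\otimes\K$ satisfies $\cpr(A)=\hr(A)=1$ and $\dr(A)=d$.
    \end{enumerate}
\end{cor}

\begin{rmk}
    By (1), finite completely positive rank implies neither quasidiagonality nor stable finiteness.
    By (2), the completely positive rank and the homogeneous rank are not Morita-invariant.

    Neither rank is comparable with the nuclear dimension.
    For finite $n$ we have $\dimnuc(\Oc_n)=1$, while the algebra in (2) has nuclear dimension $d$, see \cite{WinZac2010}.
    There are also simple examples of the second kind.
    Let $A$ be a simple, separable, unital, nuclear, infinite-dimensional $C^*$-algebra that is not $\Zc$-stable, as in \cite{Tom2008}.
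    Then $\dimnuc(A\otimes\K)=\dimnuc(A)=\infty$, by \cite{WinZac2010} and \cite{Win2012}, whereas $\cpr(A\otimes\K)=1$.
\end{rmk}

\noindent
    For type I algebras, a composition series locates hereditary subalgebras of large rank.
    We use the reduction to a full abelian projection from \cite[Section 4]{Thi2012}.

\begin{thm}
\label{thm:typeI}
    Let $A$ be a separable, stable, type I $C^*$-algebra.
    Then:
    \begin{gather}
        \label{eq:typeI1}
        \cpr(A)=\hr(A)=\min\{\topdim(A),1\},\\
        \label{eq:typeI2}
        \sup\{\cpr(B)\mid B\subset A\text{ hereditary}\}\geq\topdim(A).
    \end{gather}
\end{thm}
\begin{proof}
    Type I algebras are nuclear, so \eqref{eq:typeI1} follows from Theorem~\ref{thm:values} and \ref{pgr:topdim}.

    For \eqref{eq:typeI2}, let $n$ be an integer with $1\leq n\leq\topdim(A)$.
    By \ref{pgr:topdim}, some continuous trace subquotient $Q=I_{\alpha+1}/I_\alpha$ satisfies $\locdim(\Prim(Q))\geq n$.
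    Thus, there is a point of $\Prim(Q)$ all of whose closed neighborhoods have dimension at least $n$.
    By Fell's condition, this point has a compact neighborhood $Y$ over which some positive element of $Q$ is pointwise a rank-one projection.
    Its image $p$ in the quotient $Q_Y$ corresponding to $Y$ satisfies $pQ_Yp\cong C(Y)$.

    Let $B$ be the preimage of $pQ_Yp$ in $I_{\alpha+1}$.
    Then $B$ is hereditary in $A$ and has $C(Y)$ as a quotient.
    Hence $\cpr(B)\geq\dim(Y)\geq n$.
\end{proof}

\begin{rmk}
    Theorem~\ref{thm:values} shows that the first two estimates of Theorem~\ref{thm:main} are optimal.
    Since $\Oc_\infty\otimes\Zc$ is unital and has no tracial state, the best constant in the third estimate is two or three.
    We do not know which.
    By Corollary~\ref{cor:transfer}, it would be two if the unit had multiple partitions of order two in $\Zc$.

    In all cases computed above, the completely positive rank equals the homogeneous rank.
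    Whether these two ranks agree for every $C^*$-algebra is not decided here.
\end{rmk}

\end{document}
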